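\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calG}{\mathcal G}
\newcommand{\calC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Index bounds for elliptic curves over real number fields and fields of bounded degree}
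\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zywina has bounded the index in Serre's open image theorem over a fixed number field, for elliptic curves with large image modulo all large primes and outside a finite set of $j$-invariants. For fields with a real embedding his bound is $172800$. We lower it to $6912$. We also give a bound $O((d\log\log d)^2)$ with one finite exceptional set for all fields of degree at most $d$. Both results hold for the image over the maximal abelian extension, and in that form both are optimal. They come from an inequality for commutator subgroups in $\GL_2(\Zhat)$. Assuming the Bombieri--Lang conjecture for surfaces, we show that the optimal bound for Zywina's index is $1536$ over real fields with no quadratic or pure cubic subfield.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Serre's open image theorem}
Consider a non-CM elliptic curve $E$ over a number field $K$. Let $G_E$ be the image of the representation $\rho_E\colon\Gal_K\to\GL_2(\Zhat)$ on its torsion points. Serre \cite{Se72} showed that $G_E$ is open. Put $S:=\SL_2(\Zhat)$ and
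\[
i_\cyc(E/K):=[S:G_E\cap S],\qquad i_\ab(E/K):=[S:[G_E,G_E]].
\]
These measure the image of Galois over the cyclotomic extension $K^\cyc$ and over the maximal abelian extension $K^\ab$. Thus $i_\cyc\le i_\ab$, with equality if $K=\QQ$. For an integer $b$, consider the condition
\begin{equation}\tag{$*_b$}
\rho_{E,\ell}(\Gal_K)\supseteq\SL_2(\FF_\ell)\quad\text{for all primes }\ell>b
\end{equation}
on the representations modulo $\ell$. Our starting point is the following result.

\begin{thm}[{Zywina \cite[Theorem 1.2]{Z}}]\label{T:Z}
Fix $K$. Apart from finitely many $j$-invariants, every non-CM curve $E/K$ satisfying $(*_{19})$ has $i_\cyc(E/K)\le1382400$.
\end{thm}

The same theorem gives the bounds $677376$, $172800$, $30000$ and $7200$ under successively stronger restrictions on the quadratic subfields of $K$. For $K=\QQ$ it gives $1536$, which is optimal \cite{Z15}. For a field $K\ne\QQ$ with a real embedding, it yields $172800$ in general and $7200$ at best.

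\subsection{Index bounds}
Our first theorem improves each of the five bounds above $1536$ when $K$ has a real embedding. This includes all totally real fields and all fields of odd degree.

\begin{thm}\label{T:real}
Fix a number field $K$ and an integer $b$. Apart from finitely many $j$-invariants, the following hold for all non-CM curves $E/K$ satisfying $(*_b)$.
\begin{enumerate}
\item If $K$ has a real embedding, then $i_\cyc(E/K)\le i_\ab(E/K)\le6912$.
\item If $K$ is arbitrary and $E$ has a model over a subfield with a real embedding, then $i_\cyc(E/K)\le6912$.
\end{enumerate}
The bound on $i_\ab$ is optimal. Over $\QQ(\sqrt2,\sqrt7)$, curves with infinitely many $j$-invariants satisfy $(*_{19})$ and $i_\ab=6912$.
\end{thm}

The second theorem covers all number fields and lets the field vary.

\begin{thm}\label{T:degree}
There are absolute constants $C,C'>0$ such that the following hold for all $d\ge3$.
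\begin{enumerate}
\item For each $b$ there is a finite set $J_{d,b}\subseteq\Qbar$ such that
\[
i_\cyc(E/K)\le i_\ab(E/K)\le C(d\log\log d)^2
\]
whenever $[K:\QQ]\le d$ and $E/K$ is a non-CM curve satisfying $(*_b)$ with $j_E\notin J_{d,b}$. If moreover $K$ has a real embedding, then $i_\ab(E/K)\le 3(229d)^2$.
\item For $b=\max(d,37)$, there are non-CM curves $E/K$ with infinitely many $j$-invariants that satisfy $[K:\QQ]\le d$, $(*_b)$ and $i_\ab(E/K)\ge C'(d\log\log d)^2$. With the lower bound $C'd^2$ instead, the fields can be taken real.
\end{enumerate}
\end{thm}

These two theorems are unconditional. To go further we use the difference between $K^\cyc$ and $K^\ab$. The Bombieri--Lang conjecture asserts that the rational points of a positive-dimensional variety of general type over a number field are not Zariski dense.

\begin{thm}\label{T:BL}
Let $K$ be a number field with a real embedding in which every element with rational square or rational cube is rational. Assume the Bombieri--Lang conjecture for surfaces, and fix $b$. Apart from finitely many $j$-invariants, every non-CM curve $E/K$ satisfying $(*_b)$ has $i_\cyc(E/K)\le1536$.

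Unconditionally, $1536$ cannot be lowered for any number field when $b\ge19$. Over $\QQ(\sqrt[4]2)$, curves with infinitely many $j$-invariants satisfy $(*_{19})$ and $i_\cyc\ge1728$.
\end{thm}

\begin{remark}
\begin{enumerate}
\item One would like the optimal bound for $i_\cyc$ over every number field, and we do not obtain it. Over the class of real fields we show only that it lies between $1728$ and $6912$. For a general curve over a totally imaginary field we do not lower the constants of Theorem~\ref{T:Z}.
\item Turcas \cite{Tu} deduces from the Bombieri--Lang conjecture that $(*_b)$ always holds with $b$ depending only on $[K:\QQ]$. He also obtains an inexplicit index bound depending only on the degree. He reports in \cite[\S1.4]{Tu} that Alp\"oge has announced proofs of the conjecture and of an explicit value of $b$. This would remove $(*_b)$ from our theorems and make Theorem~\ref{T:BL} unconditional. We do not rely on the announcement.
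\end{enumerate}
\end{remark}

\subsection{Notation}
Subgroups of profinite groups, including commutator subgroups, are taken to be closed. We write $S_\ell=\SL_2(\ZZ_\ell)$, and $S_\ell(\ell^n)$ for its principal congruence subgroups. The Haar measure $\nu$ on $S_\ell$ is normalized by $\nu(S_\ell(\ell^n))=\ell^{-3n}$ for $n\geq 1$. The $\ell$-adic projection of an adelic group $G$ is $G_\ell$. A \emph{reflection} is a matrix of trace $0$ and determinant $-1$.

We use the modular curves $X_G$ over the fields $K_G$ of \cite[\S2.2]{Z}, transposing all groups since that paper works with the dual of $\rho_E$. We have $[K_G:\QQ]=[\Zhat^\times:\det G]$. The genus of $G$ is that of the congruence subgroup $G\cap\SL_2(\ZZ)$.

A proper open subgroup of $S_\ell$ has index at least $\ell$, since $S_\ell$ is generated by pro-$\ell$ subgroups. Hence $(*_b)$ over $K$ implies $(*_{\max(b,n)})$ over an extension of degree $n$.

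\subsection{Ideas underlying the proofs}
Zywina reduces Theorem~\ref{T:Z} to groups of genus at most $1$ and finds their commutator subgroups by machine. We keep this reduction and replace the computation by an inequality valid in every genus. Its constant is small when the group contains a reflection, such as complex conjugation. Over $\QQ$, the presence of a reflection was already used as a constraint in \cite{Z15}.

At odd primes we use Pink's description of commutator subgroups \cite{Pi}, which Lombardo \cite{Lo} applied to index bounds depending on the height. At $2$ we study the traces in a coset of the commutator subgroup. The passage to bounded degree follows the $\ell$-adic gonality argument of Clark and Pollack \cite{ClP}.

\section{Group theoretic results and their consequences}

\subsection{A commutator inequality}
The next theorem is proved in \S\ref{S:proof}.

\begin{thm}\label{T:group}
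Let $G$ be an open subgroup of $\GL_2(\Zhat)$ containing the scalars. Put $n=[\GL_2(\Zhat):G]$, $\mu=[S:G\cap S]$ and $\iota=[S:[G,G]]$.
\begin{enumerate}
\item We have $\iota\ll(n\log\log16n)^2$, with an absolute implied constant.
\item If $G$ contains a reflection, then $\iota\le3\mu^2$.
\item If $G$ contains a reflection and has genus at most $1$, then $\iota\le6912$.
\end{enumerate}
\end{thm}

\subsection{The agreeable closure}\label{SS:agreeable}
We use three facts about the agreeable closure $\calG\supseteq G_E$ of \cite{Z}.
\begin{itemize}
\item[(A)] It contains the scalars, and $[\calG,\calG]=[G_E,G_E]$ \cite[Lemma 4.1]{Z}.
\item[(B)] Under $(*_b)$, its level has no prime factor exceeding $\max(b,5)$ \cite[Lemmas 3.5 and 3.6]{Z}.
\item[(C)] Fix $K$ and $b$. Apart from finitely many $j$-invariants, $(*_b)$ implies $(*_{19})$, and $\calG$ is then conjugate to one of finitely many groups of genus at most $1$ \cite[Theorems 2.5 and 2.7, \S2.7]{Z}.
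\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:real}(i) and (ii)]
A real embedding of $K$ gives a reflection in $G_E$. So (i) follows from (A), (C) and Theorem~\ref{T:group}(iii).

For (ii), let $E$ come from $F\subseteq K$, and let $L$ be the Galois closure of $K/\QQ$. Let $L^+\supseteq F$ be the fixed field in $L$ of a complex conjugation above a real place of $F$. Then $L^+$ has a real embedding and $[L:L^+]\le2$. Therefore $K^\cyc\subseteq L\cdot\QQ^\cyc\subseteq(L^+)^\ab$, and $i_\cyc(E/K)\le i_\ab(E/L^+)$. Condition $(*_{b'})$ holds over $L$, and so over $L^+$, with $b'=\max(b,[L:K])$. Now apply (i) to the finitely many fields $L^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:degree}(i)]
By Theorem~\ref{T:group}, it suffices to show that $[\GL_2(\Zhat):\calG]\le229d$ outside a finite set of $j$-invariants. By (B), we may view $\calG$ as a subgroup of $\prod_{\ell\le\max(b,5)}\GL_2(\ZZ_\ell)$. Each open subgroup of this product has finitely many maximal open subgroups \cite[\S10.6]{SeMW}. Hence there are finitely many groups $G$ of index greater than $229d$, containing the scalars, such that every $\calG$ of index greater than $229d$ lies in one of them.

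Fix such a $G$, and put $k=[K_G:\QQ]$ and $\mu=[S:G\cap S]$. The curves in question give points of $X_G$ of degree at most $d/k$ over $K_G$. If there were infinitely many, then $X_G$ would have complex gonality at most $2d/k$ \cite{Fr}. This gonality is at least $7\mu/800$ \cite{Ab}. So the index $k\mu$ of $G$ would be at most $1600d/7<229d$, a contradiction.
\end{proof}

\subsection{Examples}
We now prove all the lower bounds stated in the introduction. For $u\in\QQ^\times$, put $s=2/u$ and $t=(s^3+2)/(3s)$, and consider
\[
E_u\colon\ y^2+3txy+(t^3-1)y=x^3.
\]
The family has nonconstant $j$-invariant; we discard the finitely many singular or CM members. The discriminant $\Delta=27(t^3-1)^3$ is a cube and $(0,0)$ has order $3$, so $E_u[3]\cong\ZZ/3\ZZ\times\mu_3$. There is a rational point of order $2$ with $x=-(t-1/s)^2$. From $27(t^3-1)=(s^3-1)^2(s^3+8)/s^3$, we see that $\Delta$ is $u^3+1$ times a square.

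Lemos \cite{Le} proved $(*_{37})$ for all non-CM curves over $\QQ$ with a nontrivial rational cyclic isogeny. By (C), all but finitely many $E_u$ therefore satisfy $(*_{19})$ over any fixed number field.

The $3$-adic image of $E_u$ is diagonal modulo $3$, and on such matrices the upper left entry modulo $9$ is a homomorphism. So its commutator subgroup has index at least $72$ in $S_3$.

The curve $Dv^2=u^3+1$ has positive rank for $D=-7$ and $D=2$. Indeed, its torsion subgroup has order $2$, and it has the point $(-2,1)$, respectively $(1,1)$. For these $D$, infinitely many $u$ thus satisfy $\Delta\in D\,\QQ^{\times2}$.

\subsubsection{The bound $6912$}
Take $D=-7$ and $K=\QQ(\sqrt2,\sqrt7)$. The field $K(\sqrt{-1})$ contains $\QQ(E_u[2])$ and the eighth roots of unity. Since $\Delta<0$, complex conjugation acts by $c=\mat0110$ in a suitable basis. The $2$-adic image over $K$ therefore lies in $\ZZ_2^\times\langle S_2(2),c\rangle$.

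Write $S_2(2)=\{\pm I\}\times F$, where $F$ consists of the elements with diagonal entries $\equiv1\pmod4$. The map
\[
\phi\colon F\to\ZZ/8\ZZ,\qquad\mat{\alpha}{2\beta}{2\gamma}{\delta}\mapsto\beta\delta+(\delta-1)
\]
is a homomorphism, because each of its two terms fails to be additive by $4\gamma_1\beta_2$. The homomorphism $g\mapsto\phi(g)+\phi(cgc)$ is $c$-invariant and sends $\mat1201$ to $1$. Its kernel contains the commutator subgroup of the $2$-adic image and has index $96$ in $S_2$. Hence $i_\ab(E_u/K)\ge96\cdot72=6912$. With part (i), this completes the proof of Theorem~\ref{T:real}.

\subsubsection{The bounds $1536$ and $1728$}
Infinitely many $j$-invariants over $\QQ$ have $i_\cyc=1536$ \cite[Theorem 1.5]{Z15}. These curves satisfy $(*_{1536})$, and base change cannot decrease $i_\cyc$. By (C), the constant $1536$ cannot be lowered over any $K$.

Now take $D=2$ and $K=\QQ(\sqrt[4]2)$. The $2$-adic image of $E_u/\QQ$ consists of matrices $\mat\alpha\beta{2\gamma}\delta$, on which $(\beta,\gamma)\bmod2$ is a homomorphism. So $i_\cyc(E_u/\QQ)=i_\ab(E_u/\QQ)\ge12\cdot72$. The element $\Delta^{1/4}$ lies in $\QQ(E_u[4])$ \cite[Part III, \S11]{LT}. It lies in $K^\cyc$ but not in $\QQ^\cyc$. Hence $i_\cyc(E_u/K)\ge2\cdot12\cdot72=1728$.

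\subsubsection{Proof of Theorem~\ref{T:degree}(ii)}
Let $N$ be odd, and let $\OO$ be the product of the unramified quadratic extensions of $\ZZ_\ell$ for $\ell\mid N$. Write $\prod_{\ell\mid N}M_2(\ZZ_\ell)=\OO\oplus\OO\tau$, where $\tau$ is conjugation, and put $R=\OO\oplus N\OO\tau$. The unit group $R^\times$ has index $N\varphi(N)$ and surjective determinant. Projection to $\OO/N^2\OO$ is a ring homomorphism on $R$. So the determinant one subgroup of $R^\times$ has an abelian quotient of order at least $N^2\prod_{\ell\mid N}(1+1/\ell)$.

Over a field $K$ of degree at most $N\varphi(N)$, the $N$-adic image of $E_u$ lies in $R^\times$. Then
\[
i_\ab(E_u/K)\ge(N\varphi(N))^2\prod_{\ell\mid N}\frac{\ell+1}{\ell-1}.
\]
Take $N=3^a\prod_{2<\ell\le(\log d)/4}\ell$, with $a\geq 0$ maximal subject to $N\varphi(N)\le d$. Then $N\varphi(N)>d/9$, and Mertens' theorem gives the first claim.

For the second, use the field of definition of a real cyclic subgroup of order $3^a$. It has degree at most $4\cdot3^{a-1}$. The commutator subgroup fixes a point of order $3^a$, so $i_\ab\ge8\cdot9^{a-1}$. \qed

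\section{Local group theory}\label{S:local}
Fix a prime $\ell$, an open subgroup $\Gamma\subseteq S_\ell$ containing $-I$, and an element $g\in\GL_2(\ZZ_\ell)$ normalizing $\Gamma$. In this section we put
\[
G=\langle\Gamma,g\rangle,\qquad H=[G,G]=[G,\Gamma],\qquad A=\Gamma/H,\qquad\mu=[S_\ell:\Gamma].
\]
Bars denote reduction modulo $\ell$. We use the following form of coprime action. If $P\subseteq\Gamma$ is a normal pro-$\ell$ subgroup of $G$ and $t\in G$ has finite order prime to $\ell$, then $P$ and its centralizer subgroup $C_P(t)$ have the same image in $A$.

\subsection{Odd primes}

\begin{lemma}\label{L:irr}
Suppose that $\ell$ is odd and $\bar G$ is absolutely irreducible. Then $|A|\le4$, and either $\mu=1$ or $\ell\mid\mu$. If $\ell=\mu=5$, then $|A|\le3$. If $\ell=3$ and $g$ is a reflection, then $|A|\le2$. If $\mu=1$, then $A=1$ provided that $\ell\ge5$ or $g$ is a reflection.
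\end{lemma}
\begin{proof}
We use the classification of subgroups of $\GL_2(\FF_\ell)$ \cite[\S2]{Se72}. The group $\bar G$ has order prime to $\ell$ or contains $\SL_2(\FF_\ell)$. So $\bar\Gamma$ has order prime to $\ell$ or equals $\SL_2(\FF_\ell)$, which gives the claim on $\mu$.

In both cases $\mathfrak{sl}_2(\FF_\ell)$ has no trivial composition factor under $\bar G$. Hence each graded piece of the congruence filtration on $\Gamma\cap S_\ell(\ell)$ is generated by commutators. Therefore $\Gamma\cap S_\ell(\ell)\subseteq H$ and $A=\bar\Gamma/[\bar G,\bar G]$.

Let $Q$ be the projective image of $\bar G$. The kernel of $A\to Q^\ab$ is generated by $-I$. If $Q$ contains a Klein four-group, then $-I$ is a commutator and $|Q^\ab|\le4$. Otherwise $Q$ is dihedral with $|Q^\ab|=2$. So $|A|\le4$.

If $\ell=\mu=5$, then $\bar\Gamma\cong\SL_2(\FF_3)$, whose abelianization has order $3$. If $\ell=3$ and $g$ is a reflection, then $\bar G$ is $\GL_2(\FF_3)$ or a nonabelian $2$-subgroup of it. In that case $|\bar G^\ab|\le4$, and $A$ has index $2$ in $\bar G^\ab$. The last assertion follows from $[\bar G,\bar G]=\SL_2(\FF_\ell)$.
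\end{proof}

Now suppose that $\bar G$ is not absolutely irreducible. Then $\Gamma$ has a normal Sylow pro-$\ell$ subgroup $P$, whose index $r$ divides $\ell-1$ or $\ell+1$. If $g$ is a reflection, its eigenlines are rational and so $r\mid\ell-1$. For some $j\ge0$, we have
\begin{equation}\label{E:mu}
\mu=\ell^j(\ell^2-1)/r\qquad\text{and}\qquad\nu(P)=\ell^{-j-2}.
\end{equation}

\begin{lemma}\label{L:red}
Suppose that $\ell$ is odd and $\bar G$ is not absolutely irreducible.
\begin{enumerate}
\item If $G$ has a nonscalar element $t$ of finite order prime to $\ell$, then $|A|\le r\ell^j$. If moreover $\Gamma$ does not contain the centralizer of $t$ in $S_\ell(\ell)$, then $|A|\le r\ell^{j-1}$.
\item If there is no such $t$, then $r=2$ and $|A|\le2\ell^{j+2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Theta(x)=x-\frac12\tr(x)I$, and let $L\subseteq\mathfrak{sl}_2(\ZZ_\ell)$ be the lattice spanned by $\Theta(P)$. Pink \cite[Theorem 3.4]{Pi} proved that
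\[
[P,P]=\{x\in S_\ell:\tr x\equiv2\bmod\ell,\ \Theta(x)\in[L,L]\}.
\]
Give $\mathfrak{sl}_2(\ZZ_\ell)$ volume $1$. Then $\Theta$ is a measure preserving bijection from the elements of trace $\equiv2\pmod\ell$ onto the trace zero matrices that are nilpotent modulo $\ell$. The lattice $L$ consists of such matrices, and $\vol L\ge\nu(P)$.

The bracket identifies $\bigwedge^2\mathfrak{sl}_2(\ZZ_\ell)$ with $\mathfrak{sl}_2(\ZZ_\ell)$. So $\nu([P,P])=(\vol L)^2\ge\nu(P)^2$, and (ii) follows.

For (i), write $\mathfrak{sl}_2(\ZZ_\ell)=\mathfrak h\oplus\mathfrak m$, where $\mathfrak h$ is the line fixed by $t$ and $\mathfrak m$ is its $t$-stable complement. Correspondingly $L=L_0\oplus M$. Nilpotence gives $L_0\subseteq\ell\mathfrak h$, so $[\mathfrak m:M]\le\ell^{j+1}$. The bracket identifies $\bigwedge^2\mathfrak m$ with $\mathfrak h$, so $[L,L]\supseteq\ell^{j+1}\mathfrak h$.

Let $T_n$ be the centralizer of $t$ in $S_\ell(\ell^n)$. We have shown that $T_{j+1}\subseteq H$. By coprime action, the image of $P$ in $A$ is a quotient of $(P\cap T_1)/T_{j+1}$. Since $[T_1:T_{j+1}]=\ell^j$, this proves (i).
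\end{proof}

\subsection{The prime $2$}

\begin{lemma}\label{L:two general}
For $\ell=2$ we have $|A|\ll\mu$.
\end{lemma}
\begin{proof}
It suffices to prove $\nu([P,P])\ge\nu(P)^2/4$ for $P=\Gamma\cap S_2(8)$. Let $\mathfrak g=\mathfrak{sl}_2(\ZZ_2)$. The lattice $\mathfrak g'=[\mathfrak g,\mathfrak g]$ has index $4$ and contains $2\mathfrak g$. For $\Lambda\in\{\mathfrak g,\mathfrak g'\}$, the groups $\exp(2^n\Lambda)$ with $n\ge2$ have successive quotients $\Lambda/2\Lambda$, and squaring induces the identity between consecutive quotients.

Using $\Lambda=\mathfrak g$, we find a basis $X_1,X_2,X_3$ of $\mathfrak g$ and elements $x_i=\exp(2^{n_i}X_i)\in P$ with $n_i\geq 3$ and $\nu(P)=2^{-n_1-n_2-n_3}$. Their commutators are $\exp(2^{n_i+n_k}Y_{ik})$, where $Y_{ik}\equiv[X_i,X_k]\pmod{4\mathfrak g}$. The $Y_{ik}$ with $i<k$ thus form a basis of $\mathfrak g'$. Counting with $\Lambda=\mathfrak g'$ gives the inequality.
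\end{proof}

\begin{lemma}\label{L:two}
Suppose that $\ell=2$ and that $g=c$ is a reflection.
\begin{enumerate}
\item For $\mu=1,2,3$ we have $|A|\le2,6,4$, respectively. If $3\nmid\mu$, then $|A|\le8$.
\item If $3\mid\mu$, then $|A|\le8\mu/3$.
\item If $\mu=24$ and $\Gamma$ has an element of trace $0$, then $|A|\le32$.
\item If $\mu=96$ and all traces in $\Gamma$ are $\equiv\pm2\pmod{32}$, then $|A|\le64$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\mu\in\{1,3\}$. Up to conjugacy, $\Gamma$ is generated by $\mat1101$ and $\mat10k1$, with $k=1$ or $2$. The group $G$ contains $\diag(1,-1)$, which inverts both generators. When $\mu=1$, the generators are conjugate up to inversion. This gives the stated bounds.

Suppose that $3\nmid\mu$, and take $\omega\in\Gamma$ of order $3$. Its centralizer $Z$ in $S_2$ is the norm one group of $\ZZ_2[\omega]$, so $Z\cong\ZZ/6\ZZ\times\ZZ_2$. By coprime action, the image of $\Gamma\cap Z$ has index at most $2$ in $A$, and index $1$ if $\mu=2$. If $\bar G=\GL_2(\FF_2)$, the Frattini argument gives an element of $G$ inverting $\omega$, and hence inverting $Z$. The image of $\Gamma\cap Z$ then has order at most $4$.

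Otherwise $c=I+2X$, with $\bar X$ an idempotent of rank $1$. It does not commute with $\bar\omega$. So the commutator $[c,\omega]$, its $\omega$-conjugate and $-I$ generate $S_2(2)/S_2(4)$, which is the Frattini quotient of $S_2(2)$. Thus $A$ is generated by $-\omega$ and $|A|\le6$. This proves (i).

From now on $3\mid\mu$ and $\mu\ge6$, so $G$ is a pro-$2$ group. If $\bar c\ne I$, then $G$ preserves the index $2$ lattice spanned by the integral eigenvectors of $c$. Conjugation in $\GL_2(\QQ_2)$ preserves Haar measure and traces. We may therefore assume that $c=\diag(1,-1)$. Since $\bar G$ is abelian, $H\subseteq S_2(2)$. Let $2^m\ZZ_2$ be the ideal generated by the traces of the elements of $Hc$.

\smallskip\noindent\emph{Step 1: we have $|A|\le\max(8,2^m)$.}
An element $x=I+2X$ of $\Omega:=S_2(2)c$ has $\tr X$ odd and $\tr x=-4\det X$. So $\ZZ_2[X]$ is \'etale over $\ZZ_2$, and its norm is surjective on units. Consequently, elements of $\Omega$ with equal traces are conjugate under $S_2$.

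Give $S_2c$ its invariant probability measure, and put $\Omega_k=\{x\in\Omega:2^k\mid\tr x\}$. Write $x=\mat\alpha{2y}{2z}{*}$. The coordinates $(\alpha,y,z)\in\ZZ_2^\times\times\ZZ_2^2$ are uniformly distributed on $\Omega$, and $\alpha\tr x=\alpha^2-1+4yz$. Here $\alpha^2-1$ is uniformly distributed in $8\ZZ_2$. So for $k\ge3$, the measure of $\Omega_k$ is $\frac16\cdot\frac34\cdot2^{3-k}=2^{-k}$.

Choose $h\in H$ with $\tr(hc)$ of valuation $m$. By Cayley--Hamilton, $\tr(h^nc)=u_n\tr(hc)$, where $u_0=0$, $u_1=1$ and $u_{n+1}=\tr(h)u_n-u_{n-1}$. We have
\[
u_n\equiv n\pmod2,\qquad u_{n+i}-u_{n-i}=u_i\tr(h^n),\qquad\tr(h^n)\equiv2\pmod4.
\]
It follows that $n\mapsto u_n$ is a $2$-adic isometry, so every element of $2^m\ZZ_2$ is a trace in $Hc$.

The set $Hc$ is stable under conjugation by $\Gamma$. Hence its $\mu$ conjugates, indexed by $S_2/\Gamma$, cover $\Omega_{\max(m,3)}$. Each has measure $1/(\mu|A|)$, which proves the claim. We may now assume $m\ge3$.

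In case (iv) we gain a factor of $2$. For $x\in\Omega_m$ the algebra $\ZZ_2[X]$ is split, so $x$ commutes with an element of $S_2$ having eigenvalues $3$ and $1/3$. Its trace shows that this element lies in no conjugate of $\Gamma$. So $x$ is covered at least twice, and $|A|\le2^{m-1}$.

\smallskip\noindent\emph{Step 2: the conjugacy class of $c$.}
Let $T\subseteq S_2$ be the diagonal torus and put $e=[T:T\cap\Gamma]$. The $S_2$-conjugacy class of $c$ consists of the matrices $\mat\alpha{2y}{2z}{-\alpha}$ with $\alpha^2=1-4yz$. It has two sheets over $\{(y,z):2\mid yz\}$, distinguished by $\alpha\bmod4$. Its invariant probability measure is $\frac23\,dy\,dz$ on each sheet. The $\Gamma$-conjugacy class $\calC$ of $c$ has measure $e/\mu$.

For $c_1,c_2\in\calC$, we have $c_1c_2\in H$ and
\[
\tr(c_1c_2c)=4(y_1z_2-y_2z_1).
\]
So the vectors $(y,z)$ coming from $\calC$ lie in a subgroup of $\ZZ_2^2$ of measure at most $2^{2-m}$. If $\calC$ meets $\kappa$ sheets, we obtain
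\begin{equation}\label{E:sheets}
2^m\le\frac{8\kappa\mu}{3e}.
\end{equation}

\smallskip\noindent\emph{Step 3: commutators with the torus.}
The group $\Gamma$ contains $s=\diag(t,t^{-1})$ with $t=1+4e$. If $x\in\Gamma$ has off-diagonal entries $\beta$ and $\gamma$, then $\tr(xsx^{-1}s^{-1}c)=\beta\gamma(t^2-t^{-2})$. Therefore
\begin{equation}\label{E:torus}
2^m\mid16e\beta\gamma.
\end{equation}

The upper left entry of $xcx^{-1}$ is $1+2\beta\gamma$. So if $\kappa=2$, then some $\beta\gamma$ is odd, and (\ref{E:sheets}) and (\ref{E:torus}) give $4^m\le256\mu/3$. Thus $2^m\le16,32,64$ for $\mu=6,24,96$, respectively, and $2^m\le8\mu/3$ for all $\mu\ge12$. This proves (ii)--(iv) when $\kappa=2$.

If $\kappa=1$, then (\ref{E:sheets}) proves (ii). It also proves (iv), since there $e\ge2$ and $|A|\le2^{m-1}$. In (iii), use (\ref{E:sheets}) if $e\ge2$. If $e=1$, apply (\ref{E:torus}) to an element $\mat\alpha\beta\gamma{-\alpha}$ of $\Gamma$; here $\beta\gamma=-1-\alpha^2$ is not divisible by $4$.
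\end{proof}

\section{Proof of Theorem~\ref{T:group}}\label{S:proof}

\subsection{Reduction to local groups}
Put $\Gamma=G\cap S$. Order the primes increasingly; we also allow one prime to be moved to the front. For an open subgroup $B\subseteq S$, let $B^{(\ell)}$ be the image in $S_\ell$ of the elements of $B$ that are trivial at all earlier primes. Then $[S:B]=\prod_\ell[S_\ell:B^{(\ell)}]$.

The group $\Gamma^{(\ell)}$ contains $-I$ and is normal in $G_\ell$. Also $[G,G]^{(\ell)}\supseteq[G_\ell,\Gamma^{(\ell)}]$. Choose elements $g_\ell\in G_\ell$, and let $\mu_\ell$ and $a_\ell$ be the numbers $\mu$ and $|A|$ attached in \S\ref{S:local} to $(\Gamma^{(\ell)},g_\ell)$. Then
\begin{equation}\label{E:product}
\mu=\prod_\ell\mu_\ell\qquad\text{and}\qquad\iota\le\prod_\ell\mu_\ell a_\ell.
\end{equation}
If $\mu_\ell>1$, then $\mu_\ell\ge\ell$ and $\ell$ divides the level $N$ of $\Gamma$.

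\subsection{Proof of part (i)}
Take $g_\ell$ with nonsquare determinant whenever this is possible. For odd $\ell$, the prime-to-$\ell$ part of such an element is nonscalar. If $\mu_\ell>1$, Lemmas~\ref{L:irr} and \ref{L:red} and (\ref{E:mu}) then give $a_\ell\le\frac{\ell+1}{\ell-1}\mu_\ell$. At the other odd primes, the same bound holds with an extra factor of $4$. There are at most $\log_2k$ of those primes, where $k=[\Zhat^\times:\det G]=n/\mu$. Using Lemma~\ref{L:two general} as well, we get
\[
\iota\ll k^2\mu^2\prod_{\mu_\ell>1}\frac{\ell+1}{\ell-1}.
\]
The primes appearing here have product $M\le\mu$. So the last factor is at most $(M/\varphi(M))^2\ll(\log\log16n)^2$.

\subsection{Proof of part (ii)}
From now on, the $g_\ell$ are the components of a reflection in $G$. For odd $\ell$, either Lemma~\ref{L:irr} applies, or
\begin{equation}\label{E:borel}
(\ell+1)\ell^j\mid\mu_\ell,\qquad\mu_\ell a_\ell\le(\ell^2-1)\ell^{2j},\qquad a_\ell\le\tfrac{\ell-1}{\ell+1}\mu_\ell.
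\end{equation}
In both cases $a_\ell\le\mu_\ell$. Lemma~\ref{L:two} gives $a_2\le3\mu_2$, and (ii) follows.

\subsection{Proof of part (iii)}
We use the following entries in the tables of Cummins and Pauli \cite{CP} for congruence subgroups of genus at most $1$.
\begin{itemize}
\item[(a)] We have $N\le52$ and $\mu\le108$, and $N$ has no prime factor greater than $19$.
\item[(b)] If $\mu>72$, then either $(N,\mu)$ is $(9,81)$, $(7,84)$, $(9,108)$ or $(27,108)$, or else $\mu=96$ and $N\in\{8,12,15,16,24,32\}$. For $\mu\in\{96,108\}$, each of these prime power levels carries a single conjugacy class.
\item[(c)] The genus $0$ groups of index $30$ and $5$-power level, or of index $36$ and $3$-power level, have at least six cusps.
\end{itemize}
Conjugating $\pm(\Gamma_0(32)\cap\Gamma_1(8))$ and $\pm(\Gamma_0(27)\cap\Gamma_1(9))$ by rational diagonal matrices produces the five classes at the end of (b). Their traces are therefore $\equiv\pm2$ modulo $32$ and $27$, respectively.

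Assume that $\iota>6912$. We claim that $\mu_\ell>1$ for exactly one odd prime $\ell$, and that
\begin{equation}\label{E:list}
(\ell;\mu_2,\mu_\ell)\in\{(11;6,12),\ (5;12,6),\ (3;24,4),\ (3;24,3),\ (5;2,30),\ (3;2,36)\}.
\end{equation}

\subsubsection{The claim for $\mu>72$}
Use the increasing order. If $\mu$ is $81$ or $84$, then Lemma~\ref{L:irr} applies at the prime dividing $N$, and $\prod a_\ell\le8$. If $\mu=108$, then $\Gamma_3$ has no element with eigenvalues $4$ and $1/4$. So $a_3\le18$ by Lemmas~\ref{L:irr} and \ref{L:red}(i), and $\iota\le108\cdot36$. Hence $\mu=96$.

Since $8\nmid\mu_3$ and $8\nmid\mu_5$, we have $N\ne15$, and $\mu_3\in\{1,3,4,6,12\}$. If $\mu_3=1$, then $N$ is a power of $2$ and $\prod a_\ell\le64$ by Lemma~\ref{L:two}(iv). If $3\mid\mu_3$, then $\prod a_\ell\le8\cdot6$. Only $(3;24,4)$ remains.

\subsubsection{The claim for $\mu\le72$, in any allowed order}
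Now $\prod a_\ell>96$.

Suppose that $\mu_2=1$. If $\mu_\ell>1$ for some $\ell\in\{3,5\}$, then $a_\ell\le2\mu_\ell/3$ and so $\iota\le\frac43\cdot72^2=6912$. Otherwise (a) leaves at most one prime with $\mu_\ell>1$, and (\ref{E:borel}) and Lemma~\ref{L:irr} give $\iota\le2\cdot48\cdot49$. Hence $\mu_2>1$.

If two odd primes have $\mu_\ell>1$, then by (a) they are $3$ and some $p\in\{5,7\}$. Then $\mu_2\le4$, $\mu_3\le7$ and $\mu_p\le12$, so $\prod a_\ell\le8\cdot2\cdot6=96$. If no odd prime has $\mu_\ell>1$, then $\iota\le48\cdot128$ by Lemma~\ref{L:two}. So there is exactly one such prime $\ell$. In the table below, the bounds on $a_2$ come from Lemma~\ref{L:two}. The last row lists the pairs for which Lemma~\ref{L:irr} and (\ref{E:borel}) still allow $\iota>6912$.
\[
\begin{array}{c|cccccc}
\mu_2&2&3&4,8,16&6&12&24\\\hline
a_2\le&6&4&8&16&32&64\\
\mu_\ell\le&36&24&18&12&6&3\\
(\ell,\mu_\ell)&(3,36),(5,30)&\text{none}&\text{none}&(11,12)&(5,6)&(3,3)
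\end{array}
\]
When $\mu_2\in\{4,8,16\}$ we have used that $4\mid N$, so that $\ell\le13$ and $a_\ell\le12$. The claim follows.

\subsubsection{The remaining cases}
Use the increasing order, so that $\Gamma^{(2)}=\Gamma_2$. We first show that $\Gamma^{(\ell)}=\Gamma_\ell$ in each case of (\ref{E:list}).
\begin{itemize}
\item In the first three cases, $\Gamma^{(\ell)}$ is the inverse image of a Borel subgroup, which is self-normalizing.
\item For $(3;24,3)$, the group $\Gamma_3/\Gamma^{(3)}$ has order dividing $3$ and is a quotient of the pro-$2$ group $\Gamma_2$.
\item For $(5;2,30)$, move $5$ to the front and note that (\ref{E:list}) has only one entry with $\mu=60$.
\item For $(3;2,36)$, move $3$ to the front. This leaves $\mu_p$ unchanged for $p\ge5$, so $[S_3:\Gamma_3]\in\{36,3\}$. If it were $3$, then $\Gamma_2$ and $\Gamma_3$ would have a common quotient of order $12$. Since $\Gamma_2$ has a normal Sylow $2$-subgroup, $\Gamma_3$ would have a quotient of order $3$. But $\Gamma_3$ would be the inverse image of the quaternion group, whose abelianization is a $2$-group by the proof of Lemma~\ref{L:irr}.
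\end{itemize}
Comparing indices, $\Gamma$ is the product of its projections. So its numbers $e_2$, $e_3$, $e_\infty$ of elliptic points and cusps are the products of those of $\Gamma_2$ and $\Gamma_\ell$. We apply the genus formula
\[
g=1+\mu/12-e_2/4-e_3/3-e_\infty/2.
\]

In the first four cases, $\Gamma_2$ has $e_3=0$ and $2e_\infty+e_2\le4+\mu_2/3$. In the first three, $\Gamma_\ell$ has $e_\infty=2$ and $e_2\le2$. Thus $g(\Gamma)\ge(\ell-1)\mu_2/12-1\ge3$, a contradiction.

For $(3;24,3)$, the group $\Gamma_3$ has one cusp, so $\Gamma$ has at most six. As $g(\Gamma)\le1$, we must have $e_2>0$. So $\Gamma_2$ has an element of trace $0$, and Lemma~\ref{L:two}(iii) gives $\iota\le72\cdot32\cdot2<6912$.

In the last two cases, $\Gamma_2$ has $(e_2,e_3,e_\infty)=(0,2,1)$. Hence
\[
g(\Gamma)=2g(\Gamma_\ell)-1+\tfrac12\bigl(e_2(\Gamma_\ell)+e_\infty(\Gamma_\ell)\bigr).
\]
So $\Gamma_\ell$ has genus $0$ and at most four cusps, contrary to (c). This completes the proof. \qed

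\section{Cyclotomic specializations and the proof of Theorem~\ref{T:BL}}

\subsection{Abelian covers of genus $1$ curves}

\begin{lemma}\label{L:cyc}
Keep the assumptions of Theorem~\ref{T:BL}. Let $X/\QQ$ be a smooth projective curve of genus $1$ whose Jacobian has rank $0$. Let $U\subseteq X$ be a dense open subset, and let $\alpha\colon\pi_1(U)\to B$ be a homomorphism to a finite abelian group that is ramified at some point of $X$. Then only finitely many $u\in U(K)$ have a specialization $\alpha_u$ that is trivial on $\Gal_{K^\cyc}$.
\end{lemma}
\begin{proof}
Let $L$ be the Galois closure of $K$. For such a point $u$, the character $\alpha_u$ factors through the cyclotomic character. So $\alpha_{\sigma u}=\alpha_u$ on $\Gal_L$ for all $\sigma\in\Gal(L/\QQ)$. Thus $(u,\sigma u)$ lifts to an $L$-point of the $B$-torsor $Z\to U\times U$ defined by $p_1^*\alpha-p_2^*\alpha$.

Let $D=\sum d_x[x]$ be the divisor on $X_{\Qbar}$ whose coefficient $d_x\in\operatorname{Hom}(\Zhat(1),B)$ is the restriction of $\alpha$ to inertia at $x$. It is nonzero and Galois invariant. Let $\Sigma$ be its support. Each geometric component of $Z$ gives a finite normal cover of $X\times X$ with branch locus $(\Sigma\times X)\cup(X\times\Sigma)$. By \cite[Theorem 13]{Ka}, a finite normal cover of an abelian variety is of general type unless its branch locus is stable under a nonzero abelian subvariety. So our covers are surfaces of general type.

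By the Bombieri--Lang conjecture, the pairs $(u,\sigma u)$ lie on finitely many curves. After discarding finitely many $u$, each pair lies on an irreducible curve containing infinitely many pairs. Let $Y$ be its normalization. Both projections $Y\to X$ are nonconstant. Some component of the pullback of $Z$ to $Y$ has infinitely many $L$-points, and so has genus $1$ by Faltings' theorem. Hence $Y$ has genus $1$, and this cover and both projections are unramified. Therefore $p_1^*D=p_2^*D$ on $Y$.

Let $V$ be the finite Galois stable group of translations of $X$ that preserve $D$. Then $X_1=X/V$ is defined over $\QQ$, and $D$ descends to a divisor $D_1$ on it. Both maps $Y\to X_1$ are quotients by the group of translations preserving $p_1^*D$. So they differ by a geometric automorphism of $X_1$ preserving $D_1$.

Let $J_1$ be the Jacobian of $X_1$; it has rank $0$ over $\QQ$. The map $x\mapsto\sum_{y\in\operatorname{supp}D_1}[x-y]$ is a finite morphism $X_1\to J_1$ over $\QQ$. It is equivariant for automorphisms preserving $D_1$. So the image $Q\in J_1(K)$ of $u$ is carried to each of its Galois conjugates by an automorphism of the elliptic curve $J_1$ over $\Qbar$. In short Weierstrass coordinates, either $Q=0$ or both $x(Q)^6$ and $y(Q)^4$ are rational. Our assumption on $K$ gives $Q\in J_1(\QQ)$, which is a finite set.
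\end{proof}

\subsection{Proof of Theorem~\ref{T:BL}}
Only the upper bound remains. Suppose that it fails for infinitely many $j$-invariants. Enlarge each agreeable closure to a group $\calG$ that is maximal among those with the same commutator subgroup. By (C), we may assume that $\calG$ is a fixed group of genus at most $1$. It contains the scalars and a reflection. The field $K_\calG\subseteq K$ is multiquadratic, so $\det\calG=\Zhat^\times$.

Suppose that $\ell$ does not divide the level of $\calG\cap S$. Then $[\calG,\calG]$ contains $[\GL_2(\ZZ_\ell),S_\ell]$, which is the commutator subgroup of $\GL_2(\ZZ_\ell)$. So $\calG\cdot\GL_2(\ZZ_\ell)$ has the same commutator subgroup as $\calG$. By maximality, $\ell$ does not divide the level of $\calG$.

By \cite[Lemma 3.7]{Z}, $\calG$ is therefore one of the groups satisfying (a)--(d) of \cite[Definition 4.1]{Z15}. For those groups, the computations in \cite[\S5]{Z15} give $[S:[\calG,\calG]]\le1536$ whenever $X_\calG$ has genus $0$, or has genus $1$ and a Jacobian of positive rank over $\QQ$. So $X_\calG$ has genus $1$ and a Jacobian of rank $0$.

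Each of our curves $E$ gives a point $u\in X_\calG(K)$, and we choose the inclusion $G_E\subseteq\calG$ accordingly. We may assume that $W=G_E\cap S$ is fixed, since it contains $[\calG,\calG]$. By \cite[Theorem 2.8]{Z}, there is an open subgroup $G\subseteq\calG$ with $G\cap S=\pm W$. As in \cite[\S2.5]{Z}, there are a dense open $U\subseteq X_\calG$ and a homomorphism $\alpha\colon\pi_1(U)\to\calG/G$ whose specialization at $u$ is $\rho_E$ modulo $G$. Thus $\alpha_u$ is trivial on $\Gal_{K^\cyc}$.

Geometrically, the cover defined by $\alpha$ is the modular curve of $\pm W$. This group has index greater than $768$, so the curve has genus at least $2$ by \cite{CP}. Hence $\alpha$ is ramified, and Lemma~\ref{L:cyc} gives a contradiction. \qed

\end{document}
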